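\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}

\title{The top-weight cohomology of the trigonal locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the top-weight rational cohomology of the moduli space of trigonal curves in every genus $g$. It lies in degrees $2g+1$ and $2g+2$, where it has dimensions $b_g$ and $b_{g-1}$ for a single sequence $1,0,1,0,2,1,6,3,18,\dots$ given by an explicit recursion. The proof interprets tropical triple covers as a resolution of a graded version of the group algebra of $S_3$. We also identify the subspace spanned by the $3$-ladders of Melo and Zheng with a space of invariant cyclic Lie words. This subspace is the whole group for $g\leq 7$, but not for $g=8$.
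\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A smooth complex curve is \emph{trigonal} if it is a triple cover of $\mathbb P^1$ and is not hyperelliptic. For $g\geq2$, let $H_{g,3}$ be the moduli space of degree $3$ maps from a smooth connected curve of genus $g$ to a smooth rational curve, with no condition on the ramification. It has dimension $2g+1$. For $g\geq5$ the $g^1_3$ of a trigonal curve is unique, and $H_{g,3}$ is identified with the trigonal locus $T_g\subset M_g$.

The hyperelliptic locus has the rational cohomology of a point, so $T_g$ is the first gonality stratum with interesting cohomology. Zheng computed this cohomology for $g=5$ in~\cite{Z5}, and in a stable range of low degrees in~\cite{Zst}. At the other end is the top-weight cohomology, which is governed by the combinatorics of a normal crossings boundary. For $M_g$ it was identified with Kontsevich's graph homology by Chan, Galatius and Payne~\cite{CGP}. For pointed hyperelliptic curves and cyclic covers, its Euler characteristic was computed by Brandt, Chan and Kannan~\cite{BCK}. For general Hurwitz spaces, the boundary is described in tropical terms in~\cite{CMR} and~\cite{Gly}, and the weight filtration is studied through quantum shuffle algebras in~\cite{Ma}.

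Melo and Zheng~\cite{MZ} introduced moduli spaces of $3$-edge connected tropical trigonal curves as a step towards the top-weight cohomology of $T_g$, and described their maximal cells, the \emph{$3$-ladders}. To our knowledge, this cohomology has not been computed for any $g\geq6$. In this work we compute it for all $g$.

The answer is expressed through power series $A,B,C,E\in t^2\Q[[t^2]]$ and $D\in t\Q[[t^2]]$, with coefficients $A_n,\dots,E_n$. Let $\alpha=\prod_n(1-t^n)^{A_n}$, and define $\beta,\gamma,\varepsilon$ in the same way from $B,C,E$. Write
$$\prod_n(1-t^n)^{-D_n}=1+p+q,\qquad\text{with $p$ even and $q$ odd}.$$
For $f=\gamma,\varepsilon$, set
$$f_0=\frac13\Big(f^2+2\frac{f(t^3)}{f}\Big),\qquad f_1=\frac13\Big(f^2-\frac{f(t^3)}{f}\Big).$$
Consider the equations
\begin{subequations}\label{eq:sys}
\begin{align}
\alpha\big(\beta(\gamma_0+\varepsilon_0-1)+(\gamma+\varepsilon)p-\tfrac12(D^2+D(t^2))\big)&=1,\label{eq:a}\\
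\beta^2(\gamma_0+\varepsilon_0-1)-\beta(t^2)\big(\gamma(t^2)+\varepsilon(t^2)-1\big)&=0,\label{eq:b}\\
\beta\gamma_1+\gamma p&=0,\label{eq:c}\\
\alpha\big((\gamma+\varepsilon)q-D\big)&=t,\label{eq:d}\\
\alpha(\beta\varepsilon_1+\varepsilon p)&=t^2.\label{eq:e}
\end{align}
\end{subequations}
Their coefficients of $t^n$ express $A_n+B_n$, $2B_n$, $C_n$, $D_n$ and $E_n$, respectively, in terms of coefficients of smaller index. They therefore have a unique solution. Define
\begin{equation}\label{eq:bg}
b_1=0,\qquad b_g=b_{g-1}+D_{2g+3}-A_{2g+4}-E_{2g+2}\quad(g\geq2).
\end{equation}

\begin{theo}\label{th:main}
For every $g\geq2$,
$$\dim\Gr^W_{4g+2}H^i(H_{g,3};\Q)=\begin{cases}b_g&\text{if }i=2g+1,\\ b_{g-1}&\text{if }i=2g+2,\\ 0&\text{otherwise.}\end{cases}$$
For $g\geq5$ these are the top-weight Betti numbers of $T_g$.
\end{theo}

The recursion gives the following values; the last row is explained below.
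$$\begin{array}{c|rrrrrrrrr}
g&2&3&4&5&6&7&8&9&10\\ \hline
D_{2g+3}&1&1&3&6&14&30&76&177&442\\
A_{2g+4}&0&1&1&4&6&18&40&107&250\\
E_{2g+2}&0&1&1&3&6&13&31&73&177\\ \hline
b_g&1&0&1&0&2&1&6&3&18\\
\ell_g&1&0&1&0&2&1&4&2&9
\end{array}$$
For $g=5$ we find a single class, in $H^{12}(T_5)$, in agreement with~\cite{Z5}. It is observed in~\cite{MZ} that $T_5$ and $M_5$ have the same top-weight cohomology, and it is asked whether this persists. The two already differ in genus $6$, where they have dimensions $2$ and $1$; for $M_6$, see the graph homology computations quoted in~\cite{CGP}.

The group $\Gr^W_{4g+2}H^{2g+1}(H_{g,3})$ is dual to $W_0H_c^{2g+1}(H_{g,3})$, which is spanned by the classes of maximally degenerate covers. Our second result determines the contribution of the $3$-ladders. Let $\mathsf V$ be the $2$-dimensional irreducible representation of $S_3$, and let
$$\mathcal F_m(\mathsf V)=\ker\big(\mathsf V\otimes\Lie_{m-1}(\mathsf V)\to\Lie_m(\mathsf V)\big)$$
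be the space of cyclic Lie words with $m$ letters.

\begin{theo}\label{th:ladders}
For $g\geq2$, the ladder classes span a subspace of $W_0H_c^{2g+1}(H_{g,3};\Q)$ isomorphic to $\mathcal F_{g+2}(\mathsf V)^{S_3}$. Its dimension $\ell_g$ is positive for $g\neq3,5$, and
$$\ell_g=\frac{2^{g+1}}{3(g+1)(g+2)}+O(2^{g/2}).$$
\end{theo}

\begin{coro}\label{co:main}
For $g\geq7$ the top-weight cohomology of $T_g$ is non-zero in both degrees $2g+1$ and $2g+2$. The ladder classes span $W_0H_c^{2g+1}(H_{g,3};\Q)$ for $g\leq7$, but not for $g=8,9,10$.
\end{coro}

The proof of Theorem~\ref{th:main} has three steps. First, the complex of pointed tropical triple covers generates a resolution of a $6$-dimensional algebra $R$, a graded version of $\Q[S_3]$, among algebras that are commutative up to conjugation. Second, the homology of this complex lies in a single degree for each number of branch points. This follows from the Koszul property of $R$, which goes back to work of Visy and Bianchi~\cite{Vi,Bi}, and it leads to~\eqref{eq:sys}. These two steps give the Euler characteristic in each genus. In the third step we deform $R$ to $\Q[S_3]$. The deformation relates consecutive genera, and this separates the two Betti numbers.

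Section~\ref{sc:prel} collects the facts we need on boundary complexes, admissible covers and crossed algebras. In Section~\ref{sc:trop} we translate the boundary complexes into algebra. Theorem~\ref{th:main} is proved in Section~\ref{sc:betti}, and Theorem~\ref{th:ladders} in Section~\ref{sc:ladders}.

\section{Preliminaries}\label{sc:prel}

Cohomology is taken with rational coefficients. We write $G=S_3$, with identity $e$. The letter $\tau$ denotes a transposition and $\sigma$ a $3$-cycle, and we set $|e|=0$, $|\tau|=1$, $|\sigma|=2$. A subscript $G$ denotes coinvariants.

\subsection{Boundary complexes}
Let $X$ be the complement of a normal crossings divisor $\partial$ in a smooth proper Deligne--Mumford stack.

\begin{defin}
An \textbf{oriented $k$-cell} of $\partial$ is a connected component of the space of points lying on exactly $k$ local branches of $\partial$, together with an ordering of these branches. The \textbf{boundary complex} $C_*(\partial)$ is spanned in degree $k\geq0$ by the oriented $k$-cells, with a reordering acting by its sign. The differential is the alternating sum of the cells obtained by moving off one branch.
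\end{defin}

By Deligne's theory, in the form given in~\cite[Section 5]{CGP}, if $X$ has pure dimension $N$ then
\begin{equation}\label{eq:del}
H_k(C_*(\partial))\cong\big(W_0H^k_c(X)\big)^\vee\cong\Gr^W_{2N}H^{2N-k}(X).
\end{equation}
If $\partial'$ is a union of components of $\partial$, then $C_*(\partial')$ is the subcomplex spanned by the cells all of whose branches lie in $\partial'$.

\subsection{Admissible covers}
Let $\ov{\mathcal A}_n$ be the stack of admissible $G$-covers, possibly disconnected, of stable genus $0$ curves with $n$ unordered branch points whose monodromies are transpositions. Let $\ov\X_n$ be the analogous stack in which the target has one more marked point $\infty$, of arbitrary monodromy, and a point $y$ above $\infty$ is chosen. Both stacks are smooth and proper. The covers with singular target form a normal crossings divisor, whose local branches correspond to the nodes of the target~\cite{ACV,JKK}. The monodromy at $y$ is an element of $G$, so $\ov\X_n=\coprod_{h\in G}\ov\X_n^h$, and $G$ acts by moving $y$.

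\begin{defin}
A \textbf{triple tail} is a component of the target whose only special points are two branch points and a node, and such that the monodromy at the node is a $3$-cycle. We denote by $\mathcal A_n\subset\ov{\mathcal A}_n$ and $\X_n\subset\ov\X_n$ the open substacks where every node lies on a triple tail.
\end{defin}

The complements of $\mathcal A_n$ and $\X_n$ are unions of boundary components.

\begin{rema}\label{rk:coarse}
Let $n=2g+4$. Dividing a connected cover in $\mathcal A_n$ by a transposition and contracting the tails gives a smooth triple cover. Each tail becomes a point of total ramification, and the tail is determined by that point. This defines a bijective morphism onto the normal variety $H_{g,3}$, hence an isomorphism of coarse spaces. The disconnected covers have monodromy group $\mathbb Z/2$ and coarse space $M_{0,n}/S_n$, which has the rational cohomology of a point. Therefore $W_0H^*_c(\mathcal A_n)=W_0H_c^*(H_{g,3})$.
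\end{rema}

\subsection{Crossed algebras}
The following notion underlies the crossed algebras of Turaev~\cite{Tu}; see also~\cite{JKK}.

\begin{defin}
A \textbf{crossed space} is a representation $W=\bigoplus_{h\in G}W^h$ of $G$ such that $kW^h=W^{khk^{-1}}$ and $h$ acts trivially on $W^h$. We call $h$ the \textbf{monodromy}. A \textbf{crossed algebra} is a crossed space $P$, graded by homological degree, with a unital associative product that respects the action and the gradings, and satisfies
\begin{equation}\label{eq:comm}
ab=(-1)^{\deg a\deg b}(hb)a\qquad\text{for }a\in P^h.
\end{equation}
\end{defin}

Unless we localize or specialize, our crossed spaces are also graded by a non-negative \textbf{length}, written as a subscript, and are finite dimensional in each length. Differentials have degree $-1$ and preserve the other structures. The category of crossed spaces is semisimple.

The free crossed algebra on $W$ is the tensor algebra modulo~\eqref{eq:comm}, that is,
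$$S(W)=\bigoplus_kS^k(W),\qquad S^k(W)=(W^{\otimes k})_{\mathrm{Br}_k},$$
where the braid group acts by the Hurwitz moves $a\otimes b\mapsto\pm hb\otimes a$. This action factors through a finite group, so each $S^k$ preserves quasi-isomorphisms. A map of crossed spaces $W\to S(W)$ of degree $-1$ extends uniquely to a derivation.

\begin{example}\label{ex:R}
The group algebra $\Q[G]$, with the conjugation action, is a crossed algebra in degree $0$. So is the Rees algebra
$$\ov R=\operatorname{span}\{hu^n: n\geq|h|,\ n\equiv|h|\bmod 2\}\subset\Q[G][u],$$
where $hu^n$ has length $n$. Put $z=u^2$. Then $\ov R$ is free over $\Q[z]$, and $\ov R/(z-1)=\Q[G]$. The quotient $R=\ov R/(z)$ has a basis $[h]$, $h\in G$, with $[h][k]=[hk]$ if $|hk|=|h|+|k|$, and $[h][k]=0$ otherwise.

The associative algebra $R$ is Koszul~\cite{Bi}: the group $\operatorname{Tor}^R_i(\Q,\Q)$ is concentrated in length $i$. Indeed, $R$ has generators $a,b,c$ and relations $a^2=b^2=c^2=0$, $ab=bc=ca$, $ac=ba=cb$, and $1,a,b,c,ab,ac$ is a PBW basis.
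\end{example}

We use the following analogue of the module of differentials. For algebras over cyclic operads, compare~\cite{GK}.

\begin{defin}
Let $\pi:P\to R'$ be a morphism from a differential graded crossed algebra to a crossed algebra concentrated in degree $0$. The complex $\Omega(P,R')$ is the quotient of $((R'\otimes P)^e)_G$ by the relations
$$r\otimes ab=r\pi(a)\otimes b+\pi(b)r\otimes a.$$
\end{defin}

\begin{lemm}\label{lm:omega}
If $P=S(W)$ as an algebra, then $\Omega(P,R')=((R'\otimes W)^e)_G$ as a graded vector space.
\end{lemm}
\begin{proof}
This is clear for the tensor algebra, so it suffices to check that~\eqref{eq:comm} gives no new relation. Let $a\in W^h$, $b\in W^k$, and let $r$ have monodromy $(hk)^{-1}$. We may assume that $a$ or $b$ has degree $0$, since otherwise all terms vanish. Omitting $\pi$, the element $r\otimes(hb)a$ expands to $r(hb)\otimes a+ar\otimes hb$. By~\eqref{eq:comm} in $R'$ we have $r(hb)=(k^{-1}b)r=br$ and $ar\otimes hb=h(ra\otimes b)$. In the coinvariants, this is the expansion of $r\otimes ab$.
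\end{proof}

\section{Tropical triple covers and crossed algebras}\label{sc:trop}

\subsection{The pointed case}
Let $V$ be the crossed space with basis $x_\tau\in V^\tau$, permuted by conjugation, in length $1$ and degree $0$. By induction on the length, define
$$K=V\oplus\Sigma S',$$
where $\Sigma$ raises the degree by one and $S'\subset S^{\geq2}(K)$ is obtained by omitting the summands $S^2(V)^\sigma$. Each omitted summand is spanned by one element $x_\tau x_{\tau'}$, with $\tau\tau'=\sigma$. Define a derivation of $S(K)$ by
$$dx_\tau=0,\qquad d(\Sigma a)=a-\Sigma\,da\quad(a\in S').$$
By induction $d^2=0$. The linear part $\Sigma a\mapsto-\Sigma\,da$ makes $K$ a complex.

\begin{lemm}\label{lm:res}
The morphism $\pi:S(K)\to R$ given by $x_\tau\mapsto[\tau]$ and $\Sigma a\mapsto0$ is a surjective quasi-isomorphism.
\end{lemm}
\begin{proof}
It is surjective with kernel $S'\oplus\Sigma S'$, which is the cone of the identity of $S'$.
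\end{proof}

\begin{lemm}\label{lm:cells}
For $n\geq3$, the degree $k+1$ part of $K_n$ is $C_k(\ov\X_n\setminus\X_n)$. This identification respects the monodromy, the action of $G$ and, up to sign, the differentials.
\end{lemm}
\begin{proof}
Take a pointed cover, and suppose that the component of the target through $\infty$ has $r\geq2$ other special points. Join $\infty$ to them by an ordered system of disjoint paths with the same initial direction, and lift this direction to $y$. The lifted paths select a point above each special point. We obtain an $r$-tuple whose entries are transpositions, at the branch points, and pointed covers with fewer branch points, at the nodes. Conversely, the $r$ points, the paths and the tuple determine the pointed cover.

Moving the points, or changing the paths, changes the tuple by Hurwitz moves. Changing the lifted direction acts on all entries by a power of the total monodromy, which is the effect of a power of the full twist. Hence cells correspond to braid orbits of tuples of transpositions and smaller cells.

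This is the recursive definition of $K$, with one symbol $\Sigma$ for each component of the target. The omitted summands are exactly the triple tails. The symbols $\Sigma$ other than the outermost one correspond to the nodes, and their Koszul signs give the orientation rule. The differential deletes one of these symbols, that is, it smooths one node.
\end{proof}

The next argument is an application of the Fox--Neuwirth stratification of Hurwitz spaces, as in~\cite{Vi,Bi,ETW}.

\begin{prop}\label{pr:koszul}
For every $n\geq1$, the homology of $K_n$ is concentrated in degree $n-1$.
\end{prop}
\begin{proof}
This is clear for $n\leq2$, so let $n\geq3$. The complex $K_n$ vanishes above degree $n-1$. By~\eqref{eq:del} and Lemma~\ref{lm:cells}, it suffices to prove that $H^k_c(\X_n)=0$ for $k<n-2$.

For $m\geq1$, let $Z_m$ be the space of branched $G$-covers of $\mathbb C$, trivialized where the imaginary part is very negative, whose local monodromies satisfy $\sum|h_i|=m$. In its topology, two simple branch points may collide precisely when the product of their monodromies is a $3$-cycle. Let $Y_m\subset Z_m$ be the subspace where all branch points are on the imaginary axis. It has an open $r$-cell for each sequence $(h_1,\dots,h_r)$ of non-trivial elements with $\sum|h_i|=m$. The faces of this cell in $Y_m$ come from multiplying two adjacent entries whose product in $R$ is non-zero. The Borel--Moore chain complex of $Y_m$ is thus the length $m$ part of the reduced bar complex of $R$. Since $R$ is Koszul, $H^j_c(Y_m)=0$ for $j\neq m$.

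Write $Z_n=\mathbb R\times Z'_n$, where on $Z_n'$ the real parts of the branch points, counted with multiplicity, add up to zero. Taking real parts gives a map $Z_n'\to\Sym^n\mathbb R$. Cutting $\mathbb C$ into vertical strips shows that its non-empty fibres are products $\prod Y_{m_i}$ with $\sum m_i=n$. Their compactly supported cohomology lies in degree $n$. By the Leray spectral sequence $H^j_c(Z'_n)=0$ for $j<n$, and so $H^j_c(Z_n)=0$ for $j\leq n$.

Finally, contracting the triple tails identifies $Z_n$ with the coarse space of a bundle over $\X_n$. A point of the fibre is an affine coordinate on the component through $\infty$, together with a lift to $y$ of the negative imaginary direction. This is a principal bundle under a connected finite cover of the affine group, which is homeomorphic to $\mathbb C\times\mathbb C^*$. If $k$ is minimal with $H^k_c(\X_n)\neq0$, the Leray spectral sequence gives $H^{k+3}_c(Z_n)\neq0$. Hence $k\geq n-2$.
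\end{proof}

\subsection{The unpointed case}

\begin{prop}\label{pr:unpointed}
For $g\geq2$ and $n=2g+4$,
$$\big(W_0H^k_c(H_{g,3})\big)^\vee\cong H_{k+1}\big(\Omega(S(K),R)_n\big).$$
\end{prop}
\begin{proof}
Let $\mathcal U$ be the preimage of $\mathcal A_n$ under the map $[\ov\X_n^e/G]\to\ov{\mathcal A}_n$ which forgets $\infty$. The map $\mathcal U\to\mathcal A_n$ is proper. On coarse spaces its fibres are finite quotients of the target curves, which are trees of rational curves. The direct images of $\Q$ are therefore $\Q$ in degree $0$, zero in degree $1$, and a sheaf of pointwise weight $2$ in degree $2$. Together with Remark~\ref{rk:coarse}, this gives $W_0H_c^*(\mathcal U)\cong W_0H^*_c(H_{g,3})$.

A boundary component meets $\mathcal U$ in exactly three cases:
\begin{itemize}
\item its node cuts off a triple tail;
\item the side containing $\infty$ has one branch point;
\item the side containing $\infty$ has two branch points, and the monodromy at the node is a $3$-cycle.
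\end{itemize}
The complement of $\mathcal U$ is the union of the other components. Call a monomial of $(K_n^e)_G$ \emph{special} if it has the form $\Sigma(x_\tau w)$ or $\Sigma(x_\tau x_{\tau'}w)$, with $w\in K$ and $\tau\neq\tau'$. Among cells without triple tails, these are the ones with a node of the second or third kind. By Lemma~\ref{lm:cells}, the boundary complex of $\mathcal U$ is, up to a shift by one, the span $K'$ of the monomials that are not special.

Put $\Omega^+=(((R_1\oplus R_2)\otimes K)^e_n)_G$. By Lemma~\ref{lm:omega}, we have $\Omega(S(K),R)_n=(K^e_n)_G\oplus\Omega^+$, and $\Omega^+$ is a subcomplex. The component $(K_n^e)_G\to\Omega^+$ of the differential vanishes on $K'$, because a product of elements of $K$ maps to zero in $R$ unless it is of the form $x_\tau$ or $x_\tau x_{\tau'}$. On special monomials this component is
$$\Sigma(x_\tau w)\mapsto[\tau]\otimes w,\qquad\Sigma(x_\tau x_{\tau'}w)\mapsto[\tau\tau']\otimes w.$$
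It maps their span isomorphically onto $\Omega^+$: the formulas can be read backwards, since $x_\tau x_{\tau'}$ depends only on $\tau\tau'$. Thus $K'$ is a subcomplex of $\Omega(S(K),R)_n$, and the quotient is the cone of an isomorphism. The statement follows from~\eqref{eq:del}.
\end{proof}

\section{The top-weight Betti numbers}\label{sc:betti}

\subsection{Minimal models}
We first construct a minimal model of the Rees algebra, by Sullivan's procedure. Set $\ov W_1=V$ and send $x_\tau$ to $\tau u$; these elements generate $\ov R$. For $n\geq2$, let $\ov W_n$ be the kernel of $H(S(\ov W_{<n}))_n\to\ov R_n$, with degree raised by one. Define $d$ on $\ov W_n$ by an equivariant choice of representing cycles, and map $\ov W_n$ to zero. We obtain a quasi-isomorphism
$$\ov P=(S(\ov W),d)\longrightarrow\ov R,\qquad d\ov W\subset S^{\geq2}(\ov W).$$
Now add an invariant generator $\xi$ of monodromy $e$, length $2$ and degree $1$, with $d\xi=\frac13\sum_\tau x_\tau^2$. Put $W=\ov W\oplus\Q\xi$ and $P=S(W)=\ov P\otimes\Lambda[\xi]$. Since $d\xi$ maps to the non-zero-divisor $z$, the map $P\to R$ is a quasi-isomorphism.

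\begin{lemm}\label{lm:min}
We have $W_n\cong H(K_n)$, so $W_n$ is concentrated in degree $n-1$. Moreover, $\Omega(P,R)$ is quasi-isomorphic to $\Omega(S(K),R)$.
\end{lemm}
\begin{proof}
By Lemma~\ref{lm:res} and induction on the length, $P\to R$ lifts to a morphism $P\to S(K)$, which is a quasi-isomorphism. Suppose that its linear part $W\to K$ is a quasi-isomorphism in lengths less than $n$. Then $S^k(W)_n\to S^k(K)_n$ is a quasi-isomorphism for all $k\geq2$. Filtering by $k$ and applying the five lemma, we find that $W_n\to K_n$ is one as well. The linear part of $d$ on $W$ is zero, so the first statement follows from Proposition~\ref{pr:koszul}. The second follows from Lemma~\ref{lm:omega}, after filtering by the length in $R$.
\end{proof}

In $K_n$, and hence in $W_n$, all monodromies have sign $(-1)^n$. For $n$ even, the complex $\Omega_n=\Omega(P,R)_n$ therefore has three terms $\Omega_n^j=((R_j\otimes W_{n-j})^e)_G$, for $j=0,1,2$:
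\begin{equation}\label{eq:three}
(W^e_n)_G\longrightarrow W^\tau_{n-1}\longrightarrow W_{n-2}^\sigma.
\end{equation}
The term $\Omega^j_n$ has homological degree $n-j-1$. Proposition~\ref{pr:unpointed} and~\eqref{eq:del} give, for all $j\in\mathbb Z$ and $g\geq2$,
\begin{equation}\label{eq:top}
\Gr^W_{4g+2}H^{2g+j}(H_{g,3})\cong\big(W_0H_c^{2g+2-j}(H_{g,3})\big)^\vee\cong H^j(\Omega_{2g+4}).
\end{equation}

\subsection{The functional equations}
We now compute the dimensions in~\eqref{eq:three}.

\begin{prop}\label{pr:sys}
The multiplicities of the trivial, sign and $2$-dimensional representations in $W_n^e$ are the coefficients $A_n,B_n,C_n$ of the solution of~\eqref{eq:sys}. Moreover, $\dim W^\tau_n=D_n$ and $\dim W_n^\sigma=E_n$.
\end{prop}

The proof relies on the following description of braid orbits.

\begin{lemm}\label{lm:braid}
The pure braid group acts transitively on the tuples of non-trivial elements which generate $G$, have a given product $h$, and have a given conjugacy class in each position. Such a tuple with $a$ transpositions and $b$ three-cycles exists if and only if $a\geq1$, $a+b\geq2$, $h$ has sign $(-1)^a$, and $(a,b,h)\neq(2,0,e)$.
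\end{lemm}
\begin{proof}
The existence criterion is elementary. If $b=0$, the full braid group is transitive, by the theorem of Clebsch and Kluitmann on transitive factorizations of a permutation into a given number of transpositions~\cite{Kl}. The cube of each standard generator acts trivially on tuples of transpositions in $S_3$. So a generator acts like its fourth power, which is a pure braid.

If $b>0$, we may assume that the tuple is $(\tau_1,\dots,\tau_a,\sigma_1,\dots,\sigma_b)$. A full twist sends an adjacent pair $(\tau,\sigma)$ to $(\tau\sigma^{-1},\sigma^{-1})$. Move $\sigma_j$ next to $\tau_i$ without changing the entries that it passes, apply this twist, and move it back in the same way. This pure braid inverts $\sigma_j$, multiplies $\tau_i$ by $\sigma_j^{\pm1}$, and changes nothing else. The case $i=a$ allows us to prescribe each $\sigma_j$. The cases $i<a$ then allow us to prescribe $\tau_1,\dots,\tau_{a-1}$, after which we prescribe the $\sigma_j$ again. The remaining entry is determined by $h$.
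\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sys}]
In this proof, let $A,\dots,E$ be the generating series of the multiplicities and dimensions in the statement. We show that they satisfy~\eqref{eq:sys} by comparing the Euler characteristics of $S(W)$ and $R$, with $t$ recording the length.

Put $L=W^e$, $M=W^\tau$ and $N=W^\sigma$. The centralizers of $\tau$ and $\sigma$ act trivially on $M$ and $N$, so these spaces are canonically independent of $\tau$ and $\sigma$. The spaces $L$ and $N$ lie in odd degrees, and $M$ lies in even degrees. Below, $\Sym$ is the graded symmetric algebra.

Decompose $S(W)$ according to the subgroup $H\subset G$ generated by the monodromies of the factors of a monomial. By~\eqref{eq:comm}, an element $l\in L$ graded-commutes with everything, and $(hl-l)w=0$ for $w\in W^h$. There are no other relations involving $L$. The summand for $H$ is thus the tensor product of $\Sym(L_H)$ with the span of the monomials for $H$ that have no factor in $L$. This span is as follows.
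\begin{itemize}
\item For $H=\{e\}$ it is $\Q$.
\item For each of the three subgroups of order $2$ it is $\Sym^{>0}M$.
\item For the subgroup of order $3$ it is $\Sym^{>0}(N\oplus N)$. The two copies of $N$ have monodromies $\sigma^{\pm1}$ and are exchanged by transpositions.
\item For $H=G$ it is, by Lemma~\ref{lm:braid}, one copy of $\Sym^aM\otimes\Sym^bN$ for each triple $(a,b,h)$ allowed there. The group $G$ acts trivially on the copies with $h=e$.
\end{itemize}
Set $\beta'=\beta(t^2)/\beta$ and $\eta=\varepsilon p-\frac12(D^2+D(t^2))$. The table lists the contributions to the Euler characteristic, divided by $\alpha$. The first two columns refer to monodromies $\tau$ and $\sigma$. The last three give the traces of $e$, $\sigma$ and $\tau$ on the part of monodromy $e$.
$$\begin{array}{c|cc|ccc}
|H|&\tau&\sigma&\operatorname{tr}e&\operatorname{tr}\sigma&\operatorname{tr}\tau\\ \hline
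1&0&0&\beta(\gamma_0+2\gamma_1)&\beta(\gamma_0-\gamma_1)&\beta'\gamma(t^2)\\
2&\gamma q&0&3\gamma p&0&\gamma p\\
3&0&\beta\varepsilon_1&\beta(\varepsilon_0-1)&\beta(\varepsilon_0-1)&\beta'(\varepsilon(t^2)-1)\\
6&\varepsilon q-D&\varepsilon p&\eta&\eta&\eta
\end{array}$$
For $R$ the five totals are $t,t^2,1,1,1$. The first two columns give~\eqref{eq:d} and~\eqref{eq:e}. The difference of the third and fourth gives~\eqref{eq:c}. Substituting~\eqref{eq:c} in the fourth gives~\eqref{eq:a}, and comparing this with the fifth gives~\eqref{eq:b}.
\end{proof}

\begin{example}\label{ex:low}
We have $A=t^2+O(t^{10})$, $D=t+O(t^7)$ and $E=O(t^8)$. The next coefficients are listed in the introduction. The other two series begin with
\begin{align*}
B&=t^4+t^8+t^{10}+2t^{12}+3t^{14}+9t^{16}+15t^{18}+41t^{20}+\cdots,\\
C&=t^2+t^6+t^8+2t^{10}+3t^{12}+8t^{14}+15t^{16}+38t^{18}+86t^{20}+214t^{22}+\cdots.
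\end{align*}
In particular, $A_6=D_5=0$ and $W_4^e$ is the sign representation.
\end{example}

\subsection{Comparing consecutive genera}
The differentials in~\eqref{eq:three} are controlled by specializing the Rees algebra at $z=1$.

\begin{prop}\label{pr:etale}
The complex $\Omega(\ov P,\Q[G])$, formed using $\ov P\to\ov R/(z-1)$, has no homology in positive degrees.
\end{prop}
\begin{proof}
Let $F$ be the quotient of $\ov P$ by the ideal generated by all elements $ha-a$, for $h\in G$. It is the free graded commutative algebra on $\ov W_G$, with an induced differential. Its only generator of degree $0$ is the common image $x$ of the $x_\tau$. By Lemma~\ref{lm:omega}, $\Omega(\ov P,\Q[G])$ is $\ov W_G$, with the differential obtained by linearizing that of $F$ at $x=1$.

We claim that $H(F[x^{-1}])=\Q[x^{\pm1}]$. Let $Q$ be the localization of $\ov P$ at the central invariant cycle $\prod_\tau x_\tau^2$. Localization is exact, so $H(Q)=\ov R[z^{-1}]$ and $H(Q^e)=\Q[z^{\pm1}]$. For $a\in Q^e$, relation~\eqref{eq:comm} gives $ax_\tau=x_\tau a=(\tau a)x_\tau$. Since $x_\tau$ is invertible, $G$ acts trivially on $Q^e$. In particular $x_\tau^2$ does not depend on $\tau$.

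Adjoin to $Q$ a central invariant cycle $u$, of monodromy $e$, with $u^2=x_\tau^2$. The elements $s_\tau=x_\tau/u$ satisfy $s_\tau^2=1$ and $s_\tau s_{\tau'}s_\tau=s_{\tau\tau'\tau}$. They therefore extend to a homomorphism $h\mapsto s_h$ from $G$ to the units of $Q[u]$. Consider the map
$$Q\longrightarrow Q^e[u],\qquad a\longmapsto as_h^{-1}\quad(a\in Q^h).$$
It is multiplicative, because the $s_h$ commute with $Q^e[u]$. It is $G$-invariant, because $G$ acts trivially on $Q^e[u]$. So it factors through $F[x^{-1}]$, and the resulting map is inverse to the natural chain map $Q^e[u]\to F[x^{-1}]$, $u\mapsto x$. This proves the claim.

It follows that $F/(x-1)$ has homology $\Q$. This algebra is free on $W'=(\ov W_{\geq2})_G$, which lies in positive degrees, and its augmentation ideal $I$ is acyclic. Suppose that $I/I^2=W'$ has non-zero homology, in lowest degree $i\geq1$. The complexes $I^k/I^{k+1}=\Sym^kW'$ with $k\geq2$ have no homology below degree $2i$, so the same holds for $I^2$. Then $H_i(I)\to H_i(W')$ is onto, a contradiction. Hence $W'$ is acyclic. Since $W'$ is the quotient of $\Omega(\ov P,\Q[G])$ by its degree $0$ part, the proposition follows.
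\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $n$ even, let $\ov\Omega_n=\Omega(\ov P,\ov R)_n$. Its terms are
$$\ov\Omega^j_n=((\ov R_j\otimes\ov W_{n-j})^e)_G,\qquad j\geq0,$$
in homological degree $n-j-1$. For $j\geq1$, the space $\ov R_j$ has one basis element for each $h\in G$ of sign $(-1)^j$. So setting $z=1$ identifies $\ov\Omega_n^j$ with $(\ov W_{n-j})_G$ for $j\geq1$, compatibly with the differentials. By Proposition~\ref{pr:etale},
$$H^2(\ov\Omega_n)=H^3(\ov\Omega_n)=0\qquad\text{for }n\geq6.$$

The generator $\xi$ contributes to $\Omega(P,R)$ only in length $2$. For $n\geq6$ we therefore have an exact sequence of complexes
$$0\longrightarrow\ov\Omega^{\bullet-2}_{n-2}\xrightarrow{\ z\ }\ov\Omega^\bullet_n\longrightarrow\Omega^\bullet_n\longrightarrow0.$$
Its long exact sequence gives isomorphisms
$$H^0(\Omega_n)\cong H^0(\ov\Omega_n),\qquad H^2(\Omega_n)\cong H^1(\ov\Omega_{n-2}),$$
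and an exact sequence
$$0\longrightarrow H^1(\ov\Omega_n)\longrightarrow H^1(\Omega_n)\longrightarrow H^0(\ov\Omega_{n-2}).$$
A boundary complex vanishes in degrees above the dimension of the space, so $W_0H_c^{2g+2}(H_{g,3})=0$. By~\eqref{eq:top}, $H^0(\ov\Omega_n)=H^0(\Omega_n)=0$ for $n\geq8$. Also $H^0(\ov\Omega_6)=H^1(\ov\Omega_6)=0$, because $A_6=D_5=0$.

Put $b'_g=\dim H^1(\ov\Omega_{2g+4})$, so that $b_1'=0$. We have shown that, for $g\geq2$, the three cohomology groups of $\Omega_{2g+4}$ have dimensions $0$, $b'_g$ and $b'_{g-1}$. Taking the Euler characteristic of~\eqref{eq:three} and using Proposition~\ref{pr:sys}, we obtain
$$b'_{g-1}-b'_g=A_{2g+4}-D_{2g+3}+E_{2g+2}.$$
Hence $b'_g=b_g$ by~\eqref{eq:bg}, and the theorem follows from~\eqref{eq:top}.
\end{proof}

\section{The classes of \texorpdfstring{$3$}{3}-ladders}\label{sc:ladders}

Fix $g\geq2$, and put $m=g+2$ and $n=2m$. In this section we number the branch points. Then $W_0H_c^*(H_{g,3})$ is computed by the $S_n$-invariant cochains on the numbered cells without triple tails. A cell of maximal dimension $2g+1$ has a trivalent target tree, and every cochain in this degree is a cocycle.

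\subsection{Ladders and their relations}
We first fix orientations. The closure of the set of cyclically ordered real configurations $p_1,\dots,p_n$ in $\ov M_{0,n}$ is an associahedron. Its corners are the planar trivalent trees with a starting leaf. Orient it by $dp_1\wedge\dots\wedge dp_n$ and a fixed orientation of $\mathrm{PSL}_2(\mathbb R)$. The positive node parameters are coordinates at a corner, so the edges of the corresponding tree acquire an ordering up to even permutations. These orientations have three properties.
\begin{itemize}
\item[(O1)] The two planar resolutions of a $4$-valent vertex induce opposite orientations on their common face.
\item[(O2)] Moving the starting leaf by one step reverses the orientation.
\item[(O3)] Exchanging two branches at a vertex, with $k$ and $l$ leaves and not containing the last leaf, multiplies the orientation by $-(-1)^{kl}$.
\end{itemize}
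Indeed, (O1) compares the two ends of an edge of the associahedron, and (O2) holds because $n$ is even. For (O3), put $p_n=\infty$. The gaps $p_{i+1}-p_i$ correspond to the vertices of the tree, and a node parameter is asymptotic to the ratio of the gaps of its two vertices. The exchange reverses the order of three consecutive blocks of $k-1$, $1$ and $l-1$ gaps.

\begin{defin}
Let $T$ be a planar trivalent tree with $m$ leaves, each labelled by a transposition. Replace a leaf labelled $\tau$ by a component with two branch points of monodromies $(\tau,\tau)$, and take trivial monodromy at every node. The resulting maximal cell is a \textbf{ladder}. Orient it by starting from the first point of one of the pairs. The \textbf{ladder class} $[T]\in W_0H_c^{2g+1}(H_{g,3})$ is represented by the sum of the $S_n$-translates of its indicator cochain.
\end{defin}

\begin{rema}
The dual graph of the associated triple cover consists of three copies of $T$, two of which are joined above each leaf, according to its label. Deleting the leaves of $T$ gives a tree with $g$ vertices, and the joins become rungs between its three copies. Up to tropical modification, all the $3$-ladders of~\cite{MZ} arise in this way. We do not impose the non-degeneracy conditions required there.
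\end{rema}

For any vector space $U$, the space $\mathcal F_m(U)$ is also the space of planar trivalent trees with $m$ leaves labelled multilinearly by $U$, modulo antisymmetry and the Jacobi relation~\cite{Le}. The identification sends $T$ to the cyclically invariant tensor $\langle T\rangle\in U^{\otimes m}$, the signed sum of the words read around $T$ for all planar embeddings and all starting leaves. From now on $U$ is the vector space with the transpositions as a basis, $c$ is their sum, and $\mathsf V=U/\Q c$.

\begin{lemm}\label{lm:rel}
The assignment $T\mapsto[T]$ factors through $\mathcal F_m(\mathsf V)_G$.
\end{lemm}
\begin{proof}
Conjugating all labels does not change the cell. Antisymmetry follows from (O2) and (O3). A $4$-valent vertex with trivial monodromies has exactly three resolutions. By (O1) and antisymmetry, the coboundary of the corresponding cell is the Jacobi relation.

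It remains to show that a tree with a leaf labelled $c$ has class zero. By the Jacobi relation, we may assume that this leaf shares a vertex with another leaf, labelled $\tau$, and that all remaining labels are transpositions. The rest of the tree has at least two leaves. If their labels are all equal, the class vanishes by antisymmetry.

Otherwise no non-trivial element of $G$ fixes these labels. The cells which agree with ours on the rest of the tree then correspond bijectively to the numbered cells of $\ov\X_4^e\setminus\X_4^e$. Grafting is a map of cochain complexes, so our class is the image of the class of the rooted tree $[c,\tau]$ in $H_3(K^e_4)^\vee$. The latter class is fixed by $\tau$. By Lemma~\ref{lm:min} and Example~\ref{ex:low}, $H_3(K_4^e)$ is the sign representation, so the class is zero.
\end{proof}

\subsection{Cycles from real branch points}
To see that there are no further relations, we construct cycles. Let $\mathsf A$ be the associative algebra with generators $x_\tau$ and three relations
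$$\sum_{\tau\tau'=h}x_\tau x_{\tau'}=0,\qquad h\in\{e,\sigma,\sigma^{-1}\}.$$
A \textbf{supertrace} is a linear form $\varphi$ on $\mathsf A_n$ such that $\varphi(x_\tau w)=-\varphi(wx_\tau)$ for all $w\in\mathsf A_{n-1}$. Since $\sum x_\tau^2=0$, the substitution $\tau\mapsto x_\tau^2$ defines an equivariant map $\iota:\mathsf V^{\otimes m}\to\mathsf A_n$.

\begin{lemm}\label{lm:cycles}
For every $G$-invariant supertrace $\varphi$, there is a linear form on $W_0H_c^{2g+1}(H_{g,3})$ which sends each $[T]$ to $\varphi(\iota\langle T\rangle)$.
\end{lemm}
\begin{proof}
A tuple $(\tau_1,\dots,\tau_n)$ with product $e$ defines a family of covers with real branch points, using paths in the upper half plane. It gives one maximal cell for each corner of the associahedron. By (O1), the sum $Z(\tau_1,\dots,\tau_n)$ of these cells is a cycle in the boundary complex of the whole boundary. Put
$$Z_\varphi=\sum_{\tau_1\cdots\tau_n=e}\varphi(x_{\tau_1}\cdots x_{\tau_n})\,Z(\tau_1,\dots,\tau_n).$$
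Fix a planar tree, and suppose that two cyclically consecutive branch points lie on a triple tail. The three factorizations of the corresponding $3$-cycle give the same oriented cell. Their coefficients add up to zero, by the relations of $\mathsf A$ and, for the pair $(\tau_n,\tau_1)$, the supertrace property. Hence $Z_\varphi$ involves no triple tails, and it defines a linear form on $W_0H^{2g+1}_c(H_{g,3})$.

If all labels of $T$ are equal, then $[T]$ and $\langle T\rangle$ vanish. Otherwise, the value of this form on $[T]$ is a sum over the six conjugates of the labelling, the planar embeddings of the target tree, and the starting branch point. By (O2) and (O3), exchanging the two points of a pair introduces no sign, while a flip at a vertex of $T$ introduces a minus sign. Moving the starting point by one step changes the sign of both the orientation and $\varphi$. The value is therefore $6\cdot2^{m+1}\varphi(\iota\langle T\rangle)$, and we rescale.
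\end{proof}

\begin{lemm}\label{lm:inj}
Let $m\geq4$ and $\Phi\in\mathcal F_m(\mathsf V)^G$. If every supertrace vanishes on $\iota\Phi$, then $\Phi=0$.
\end{lemm}
\begin{proof}
We work over $\mathbb C$. Index the transpositions by $j\in\mathbb Z/3$, let $\omega$ be a primitive cube root of unity, and write $x_j=y_0+\omega^jy_1+\omega^{2j}y_2$. The relations of $\mathsf A$ become $y_0^2=y_1y_2=y_2y_1=0$. Moreover $x_j^2=\omega^jt_1+\omega^{2j}t_2$, where
$$t_1=y_0y_1+y_1y_0+y_2^2,\qquad t_2=y_0y_2+y_2y_0+y_1^2.$$
In the basis $t_1,t_2$ of $\mathsf V$, we regard $\Phi$ as a cyclically invariant function on words of length $m$ in the letters $1,2$. By $G$-invariance, it is supported on words whose letters add up to $0$ modulo $3$; we consider only such words. Since brackets vanish in the symmetric algebra,
\begin{equation}\label{eq:sum}
\text{the values of $\Phi$ on the words with a given number of $2$'s add up to zero.}
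\end{equation}

A monomial $\mu$ in the $y_i$ which cyclically avoids $y_0^2$, $y_1y_2$ and $y_2y_1$ defines a supertrace, namely the alternating sum of the coefficients of its $n$ rotations. Its value on $\iota\Phi$ is $m$ times the difference of two values of $\Phi$. These correspond to the two ways of cutting $\mu$ cyclically into consecutive pairs of letters. For $j,k\in\{1,2\}$ and words $v,w$ of total length $m-3$, take
$$\mu=y_j^2\,(y_0y_{v_1})\cdots(y_0y_{v_a})\,y_0\,y_k^2\,(y_0y_{w_1})\cdots(y_0y_{w_b})\,y_0.$$
Writing $\bar\jmath=3-j$ and $\bar k=3-k$, we obtain $\Phi(\bar\jmath\,v\,kk\,w)=\Phi(jj\,v\,\bar k\,w)$. In particular,
$$\Phi(2\,v\,11\,w)=\Phi(11\,v\,2\,w),\qquad\Phi(2\,v\,22\,w)=\Phi(11\,v\,1\,w).$$

Consider a cyclic word that is not alternating and has at least two $2$'s. If it does not contain $22$, then it contains $211$, and the first relation turns it into a word containing $22$. If there is a third $2$, the second relation gives a non-alternating word with three fewer $2$'s. Thus all non-alternating words have the same value as $2^r1^{m-r}$, where $r\in\{0,1,2\}$ and $r\equiv-m$ modulo $3$.

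If $m\geq5$, no word with exactly $r$ letters $2$ is alternating, so this common value is zero by~\eqref{eq:sum}. A second use of~\eqref{eq:sum} shows that $\Phi$ also vanishes on the alternating words. If $m=4$, the monomial $\mu=y_0y_1^4y_0y_1^2$ gives $\Phi(1212)=\Phi(2211)$, and~\eqref{eq:sum} again gives $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ladders}]
By Lemma~\ref{lm:rel}, the space $\mathcal F_m(\mathsf V)^G\cong\mathcal F_m(\mathsf V)_G$ surjects onto the span of the ladder classes. Let $\Phi$ be in the kernel. By Lemma~\ref{lm:cycles}, all invariant supertraces vanish on $\iota\Phi$. Since $\Phi$ is invariant, all supertraces do, and $\Phi=0$ by Lemma~\ref{lm:inj}.

The trace of $h\in G$ on $\Lie_k(\mathsf V)$ is $\frac1k\sum_{d\mid k}\mu(d)\operatorname{tr}(h^d|\mathsf V)^{k/d}$, where $\mu$ now denotes the M\"obius function. It is $2^k/k+O(2^{k/2})$ for $h=e$, and $O(2^{k/2})$ otherwise. The character of $\mathcal F_m(\mathsf V)$ is that of $\mathsf V\otimes\Lie_{m-1}(\mathsf V)$ minus that of $\Lie_m(\mathsf V)$. This gives the asymptotic formula and the values of $\ell_g$ in the introduction.

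For positivity, let $w_k$ be the dimension of the part of $\mathcal F_m(\mathsf V)$ of degree $k$ in $t_2$. Witt's formula gives $w_0=w_1=0$. For even $m$ it gives $w_2=1$, and for odd $m$ it gives $w_2=0$ and $w_3\geq(m-7)/6$. So, as a representation of $\mathrm{GL}(\mathsf V)$, the space $\mathcal F_m(\mathsf V)$ contains $\det^2\otimes\Sym^{m-4}\mathsf V$ for even $m\geq4$, and $\det^3\otimes\Sym^{m-6}\mathsf V$ for odd $m\geq9$. Both have non-zero $G$-invariants, because $\Sym\mathsf V$ contains an invariant of degree $2$ and an anti-invariant of degree $3$.
\end{proof}

Corollary~\ref{co:main} follows from the two theorems, the inequality $b_g\geq\ell_g$, and the table in the introduction.

\begin{rema}
A top-dimensional cycle supported on ladders is determined by its values on the ladder classes. For $g=8$, such cycles therefore span a subspace of dimension at most $4$ in the $6$-dimensional space $\Gr^W_{34}H^{17}(T_8)$. Thus the subcomplex of the boundary complex generated by the $3$-ladders does not carry all of the top-weight cohomology of $T_g$. This limits the reduction to $3$-edge connected curves proposed in~\cite{MZ}.
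\end{rema}

\end{document}
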